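\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,geometry}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newenvironment{pf}[1]{\par\medskip\noindent\textbf{Proof of #1:} }{\hfill$\blacksquare$\par\medskip}
\newcommand{\Part}[1]{\par\medskip\noindent\textbf{#1}}
\newcommand{\Step}[1]{\par\smallskip\noindent\textit{#1}}

\begin{document}

\title{Data and Scarcity:\\ The Limits of Price Discrimination under Nonlinear Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
How can consumer data divide the surplus of a market when marginal cost varies with total sales? For constant marginal cost, Bergemann, Brooks and Morris (2015) showed that every division in a triangle can occur. I determine all attainable combinations of output, profit and consumer surplus for every convex cost function and every atomless distribution of values. Data that expands sales makes capacity scarcer, and the seller collects the resulting rent. If marginal cost rises smoothly, two corners of the triangle are lost, and the data that is best for consumers is inefficient. If marginal cost falls, the whole triangle survives. For arbitrary costs, I obtain the upper boundary of the attainable set.

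\medskip\noindent
\textbf{Keywords:} price discrimination, consumer data, information design, capacity\\
\textbf{JEL Classification:} D42, D83, L12
\end{abstract}

\section{Introduction}

Sellers use data about their customers to set personalized prices. The benchmark for evaluating this practice is the surplus triangle of Bergemann, Brooks and Morris (2015), henceforth BBM. Any division of surplus can arise from some data, provided that consumers get at least zero, the seller gets at least its profit without data, and the total is feasible. In particular, data can restore efficiency and hand the entire gain to consumers. The theorem assumes constant marginal cost, which makes pricing in one segment independent of pricing in all others. Airlines, hotels and ride-hailing platforms do not fit this assumption, since each sale uses capacity that all segments share. What replaces the triangle for such sellers? And which data is best for their customers?

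I keep the model of BBM and let cost be a nonlinear function of total output. To my knowledge, the attainable set has not been determined for this case. I characterize it completely for convex costs and for concave costs, with no regularity assumption on demand.

With convex costs, the segments are linked by a single number, the shadow cost of output. Profit is the margin earned above this shadow cost plus a scarcity rent. I give explicit formulas for all combinations of output, margin and consumer surplus that data can generate at a given shadow cost. Requiring the shadow cost to equal marginal cost then yields the attainable set.

Two forces determine the data that is best for consumers. Bringing an excluded consumer into the market creates surplus, which suitable data passes on to consumers. But it also raises the shadow cost, which transfers surplus from existing buyers to the seller. The first force vanishes at the efficient output and the second does not. Consumers therefore prefer data that leaves some efficient trades unrealized. In a linear example with sufficiently steep marginal cost, every efficient segmentation is worse for them than no data. Under economies of scale this conflict disappears, and the triangle is attainable in full.

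\medskip\noindent
\textbf{Related Literature:} The welfare analysis of segmented markets goes back to Pigou (1920) and Robinson (1933). BBM is the closest paper, and its triangle is the linear case of my results.

The method comes from Groh (2026), who studies competitive firms that use data to forecast their own profitability. He writes aggregate income as a minimum over factor prices, and shows that data changes the demand for inputs in fixed supply and hence their scarcity. A data provider may then restrict access in order to move these prices. I carry this argument over to price discrimination. Lemma 1 is the counterpart of his duality lemma, and Proposition 2 is the counterpart of his result on restricted access. Shadow costs and random prices for a single constrained monopolist are classical (Wilson, 1988; Bulow and Roberts, 1989). The new work lies in describing what data can achieve at each shadow cost.

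Other extensions of BBM keep the segments separable. Haghpanah and Siegel (2022) and Bergemann, Heumann and Wang (2024) allow several products or qualities. Cost may then be convex in the quality supplied to one buyer, but it is additive across buyers. Ichihashi and Smolin (2025) and Deng, Li, Tang and Zhang (2026) let the seller hold private information. In the latter paper this is a constant marginal cost, which does not respond to the data. Alijani, Banerjee, Munagala and Wang (2022) study an auction of one item among finitely many bidders. They show that the consumer-optimal corner can fail there and give approximation guarantees.

Finally, Lemma 2 gives each type the same virtual value in every segment. This device extends the extremal markets of BBM. It is a version of the uniform segmentations of Bergemann, Heumann and Wang (2024), and is related to the piecewise equal-surplus markets of Deng et al.\ (2026).

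\section{Baseline Model}

\textit{Consumers and costs:} A unit mass of consumers have unit demand. Their values follow an atomless distribution $F$ on $[0,\bar v]$, where $\bar v$ is the top of the support. Demand is $D(p)=1-F(p)$, and inverse demand is $P(y)=\max\{v: D(v)\ge y\}$. The $y$ consumers with the highest values have total value $W(y)=\int_0^yP$.

A monopolist produces total output $q$ at a nondecreasing cost $C(q)$, with $C(0)=0$. In the baseline model, $C$ is convex, finite and continuous up to a capacity $k\in(0,1]$, and infinite beyond $k$. Its right derivative at zero is below $\bar v$. I write $\partial C(q)$ for the set of subgradients, and call
\[
C^*(c)=\max_y\,\{cy-C(y)\}
\]
the \emph{scarcity rent} at the shadow cost $c$.

\textit{Data and timing:} Data is a \emph{segmentation}, that is, a distribution $\tau$ over value distributions $x$ on $[0,\bar v]$ whose average is $F$. The seller observes each consumer's segment and chooses a \emph{pricing rule}, which assigns a distribution of prices to each segment. Prices are drawn independently across consumers. A consumer buys if her value is at least her price.

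\textit{Equilibrium:} A pricing rule is optimal if it maximizes revenue minus the cost of total output. A triple $(q,\Phi,s)$ of output, profit and consumer surplus is \emph{attainable} if some segmentation and some optimal pricing rule generate it. As in BBM, any optimal rule may be selected. I denote the profit without data by $\Phi_0$, and the profit from a uniform price at constant unit cost $c$ by
\[
\Pi(c)=\max_p\,(p-c)D(p).
\]

\section{Analysis: Convex Costs}

The characterization involves a lower bound on consumer surplus, which I define first. Fix $c\in[0,\bar v)$, and let $d(u)=D(c+u)$ and $R(u)=u\,d(u)$ be demand and profit at the margin $u\ge0$. For $n\in[0,\Pi(c)]$, let
\[
h(n)=\max\{u\in[0,\bar v-c]:R(u)\ge n\}
\qquad\text{and}\qquad
m(n)=\int_0^n\frac{d\nu}{h(\nu)}.
\]
Take $q\in(0,D(c)]$ and $\pi\ge\Pi(c)$, and let $e=D(c)-q$. If $q\le m(\Pi(c))$, set $\underline s_c(q,\pi)=0$. Otherwise, let $n$ be the largest number in $[0,\Pi(c)]$ such that
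\begin{equation}\label{adm}
d(h(n))\le e+m(n)
\qquad\text{and}\qquad
n+\max_{u\ge0}\,u\,[d(u)-e-m(n)]\le\pi,
\end{equation}
and set
\begin{align}
L(u)&=\max\Bigl\{d(u)-e-m(n),\ \sup_{t\ge u}\,[d(t)-n/t]\Bigr\},\label{L}\\
\underline s_c(q,\pi)&=\max\Bigl\{0,\ n+\int_0^\infty L(u)\,du-\pi\Bigr\}.\label{low}
\end{align}

\begin{proposition}[Attainable Outcomes]
In the baseline model, $(q,\Phi,s)$ is attainable if and only if there is a $c\in\partial C(q)\cap[0,\bar v)$ such that, with $\pi=\Phi-C^*(c)$:
\begin{itemize}
\item Output satisfies $0<q\le D(c)$.
\item The margin satisfies $\pi\ge\Pi(c)$.
\item Consumer surplus satisfies $\underline s_c(q,\pi)\le s\le W(q)-cq-\pi$.
\end{itemize}
Moreover, $\Phi_0=\min_{c\ge0}\{\Pi(c)+C^*(c)\}$.
\end{proposition}

The second condition captures the scarcity effect. The seller can always ignore the data, so it earns at least $\Pi(c)+C^*(c)$ when the shadow cost is $c$. This floor is lowest at the shadow cost that prevails without data. Data that moves the shadow cost away from the minimizers of the floor must therefore raise profit.

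The upper bound on consumer surplus is reached when the highest values are served. The lower bound is reached by leaving high-value consumers unserved. The construction creates segments in which only the top value buys, and fills them with as many non-buyers as the seller can pass over without wanting to cut its price. These segments earn the margin $n$ and sell $m(n)$ units. The function $L$ is the demand curve of the other buyers, who are charged as little as possible if $\underline s_c>0$.

For linear costs, $c$ is fixed and the projection of this set on $(\Phi,s)$ is the triangle of BBM. Nonlinear costs tie $q$ to $c$, which is why output and the two surpluses must be characterized jointly.

\section{Consumer-Optimal Data}

Suppose now that $F$ has a positive density on $[0,\bar v]$, and that $C$ is twice continuously differentiable on $[0,1]$ with $C''>0$. Let $q_0$ be the output without data and $q^*$ the efficient output. Define
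\[
H(q)=W(q)-qC'(q)-\Pi(C'(q)).
\]

\begin{proposition}[Scarcity and Consumer Surplus]
Under these assumptions:
\begin{itemize}
\item Every attainable outcome that is efficient, or that leaves consumers no surplus, has profit strictly above $\Phi_0$.
\item The highest attainable consumer surplus is $\max_{q\le q^*}H(q)$. Every maximizer lies in $[q_0,q^*)$, so consumer-optimal data is inefficient.
\item Suppose the monopoly price at unit cost $C'(q_0)$ is unique. Then every maximizer exceeds $q_0$, and some data strictly benefits consumers. Any such data also strictly benefits the seller.
\end{itemize}
\end{proposition}

Of the three corners of the triangle, only perfect price discrimination remains. To see why consumers prefer inefficiency, let $q^M(c)$ be the monopoly output at unit cost $c$. If it is unique, the first-order condition is
\[
P(q)-C'(q)=C''(q)\,\bigl[q-q^M(C'(q))\bigr].
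\]
The left side is the surplus from one more sale. That sale raises the shadow cost by $C''(q)$ on all $q$ units. It lowers the seller's profit from ignoring the data on only $q^M$ units, and consumers pay the difference. The right side is positive at $q^*$, where the left side is zero.

A pure capacity limit is a borderline case. If $C$ is linear up to $k$, the shadow cost without data is also a subgradient at the efficient output. Proposition 1 then shows that efficiency and the profit $\Phi_0$ remain compatible.

\begin{corollary}[Linear Demand and Supply]
Let $F$ be uniform on $[0,1]$ and $C(q)=\gamma q^2/2$ with $\gamma>0$. Consumer-optimal data induces the output $(2+\gamma)/(2+4\gamma+\gamma^2)$. It raises consumer surplus by the fraction $2(1+\gamma)/(2+4\gamma+\gamma^2)$ of the deadweight loss without data. If $\gamma>\sqrt2$, consumers are worse off in every efficient attainable outcome than without data.
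\end{corollary}

The fraction tends to one as $\gamma\to0$, as in BBM, and to zero as marginal cost becomes steep.

\section{Extensions}

\textbf{Economies of scale:} Let $C$ be finite, nondecreasing and concave on $[0,1]$, with $C(0)=0$. A fixed cost is allowed. The seller's problem need no longer be concave, so Lemma 1 does not apply. Data can nevertheless shape the entire revenue curve so that it stays below cost plus a constant.

\begin{proposition}[Economies of Scale]
If $C$ is concave, profit $\Phi$ and consumer surplus $s$ are attainable if and only if $\Phi\ge\Phi_0$, $s\ge0$ and $\Phi+s\le\max_y\{W(y)-C(y)\}$.
\end{proposition}

\noindent
\textbf{Arbitrary costs:} Let $C$ be any nondecreasing function with $C(0)=0$. Fix $q\in(0,1]$ with $C(q)<\infty$, and $\rho\in[0,W(q)]$. Let $B_{q,\rho}$ be the smallest nonnegative, nondecreasing, concave function on $[0,1]$ that is at least $yP(y)$ on $(0,1]$ and at least $\rho-W(q)+W(y)$ on $[0,q]$.

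\begin{proposition}[Arbitrary Costs]
Output $q$ and revenue $\rho$ are attainable if and only if $B_{q,\rho}(y)-C(y)\le\rho-C(q)$ for all $y\in[0,1]$. In that case, the highest consumer surplus attainable with them is $W(q)-\rho$.
\end{proposition}

This determines the upper boundary of the attainable set, and hence its Pareto frontier. I do not characterize the lower boundary for costs that are neither convex nor concave.

\medskip\noindent
\textbf{Input suppliers:} Suppose the seller buys one unit of input per sale at a price $c$ that it takes as given, from competitive suppliers with the baseline cost $C$. Optimal pricing and market clearing are then exactly the conditions in Lemma 1(b). Proposition 1 thus describes all three-way divisions of surplus, with $s$ going to consumers, $\pi$ to the seller and $C^*(c)$ to the suppliers.

\section{Conclusion}

When segments share productive capacity, consumer data changes how scarce that capacity is. I have determined the outcomes that data can generate for all convex and all concave costs. Economies of scale leave the surplus triangle intact. Smoothly rising marginal cost does not, and it drives a wedge between efficient data and the data that consumers would choose.

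\appendix
\section*{Proofs}

Three lemmas are used throughout. Given a segmentation $\tau$, a pricing rule is \emph{$c$-optimal} if it maximizes revenue minus $c$ times output. Let $\pi_\tau(c)$ be the supremum of this objective.

\begin{lemma}
Consider the baseline model and fix $\tau$.
\begin{itemize}
\item[(a)] For every $c$, a rule with output $q$ earns at most $\pi_\tau(c)+C^*(c)$. Equality holds if and only if the rule is $c$-optimal and $c\in\partial C(q)$.
\item[(b)] A rule with output $q$ is optimal if and only if it is $c$-optimal for some $c\in\partial C(q)$. In that case $0<q\le D(c)$ and $c\in[0,\bar v)$.
\end{itemize}
\end{lemma}

\begin{pf}{Lemma 1}
A rule with revenue $\rho$ earns $(\rho-cq)+(cq-C(q))$. This gives (a) and the ``if'' part of (b).

For the converse, let $\Lambda(y)$ be the supremum of revenue over rules with output $y$. Since rules can be mixed, $\Lambda$ is finite and concave on $[0,1]$. An optimal rule has revenue $\Lambda(q)$, and $q$ minimizes $C-\Lambda$. The subdifferential of a sum of proper convex functions is the sum of their subdifferentials when the relative interiors of their domains meet (Rockafellar, 1970, Theorem 23.8). Hence some $c\in\partial C(q)$ is a supergradient of $\Lambda$ at $q$, so the rule is $c$-optimal.

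Selling a small quantity at a price between $C'(0+)$ and $\bar v$ is profitable, so $q>0$ and thus $c\ge0$. A $c$-optimal rule makes no sales at prices below $c$. Hence $q\le D(c)$, which implies $c<\bar v$.
\end{pf}

\begin{lemma}
Let $B:[0,1]\to[0,\infty)$ be concave, nondecreasing and continuous, with $B(y)\ge yP(y)$ on $(0,1]$. Let $q\in(0,1]$ satisfy
\[
W(q)-B(q)\ge\max\{0,\,W(y)-B(y)\}\qquad\text{for all }y\le q.
\]
Then there is a segmentation with two properties. Every rule with output $y$ has revenue at most $B(y)$. Some rule sells to exactly the $q$ consumers with the highest values and has revenue $B(q)$.
\end{lemma}

By rescaling, the lemma applies to any finite atomless measure of consumers with bounded nonnegative values.

\begin{pf}{Lemma 2}
\Step{(i) Virtual values on a grid.} Take a grid $0=y_0<\dots<y_K=1$ with $y_\ell=q$. Replace $F$ by types $j=1,\dots,K$ with masses $f_j=y_j-y_{j-1}$ and strictly decreasing values $v_j=P(y_j)$. Define
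\[
B_0=0,\qquad B_j=\min\{B_{j-1}+f_jv_j,\ B(y_j)\},\qquad \psi_j=(B_j-B_{j-1})/f_j.
\]
Then $\psi_j\le v_j$, and $B_j\ge y_jv_j$ by induction. In particular $\psi_1=v_1$.

Moreover, $\psi_{j+1}\le\psi_j$. This is clear if $\psi_j=v_j$. Otherwise $B_j=B(y_j)$, while $B_{j\pm1}\le B(y_{j\pm1})$, and the claim follows from the concavity of $B$.

Unrolling the recursion, $B_\ell$ is the smallest of the numbers $\sum_{j\le\ell}f_jv_j$ and $B(y_i)+\sum_{i<j\le\ell}f_jv_j$ for $1\le i\le\ell$. Each sum is within $\varepsilon=\bar v\max_jf_j$ of the corresponding increment of $W$. The assumption on $q$ therefore gives $B(q)-\varepsilon\le B_\ell\le B(q)$.

\Step{(ii) A finite segmentation.} Write segments as vectors $x$ of masses. I construct segments such that, whenever $x_j>0$,
\begin{equation}\label{vv}
\sum_{i\le j}x_i\psi_i=v_j\sum_{i\le j}x_i.
\end{equation}
Suppose the types before $j$ have been allocated. If $\psi_j=v_j$, give type $j$ a segment of its own. Otherwise, consider a segment with mass $|x|$ and lowest value $p_x$. It satisfies \eqref{vv} for $j$ after receiving the mass $|x|(p_x-v_j)/(v_j-\psi_j)$ of type $j$. These masses sum to $(B_{j-1}-y_{j-1}v_j)/(v_j-\psi_j)$, which is at least $f_j$ because $B_j\ge y_jv_j$. Split every segment into two proportional copies, using the same fraction for all segments, and add type $j$ to the first copies. Choose the fraction so that exactly $f_j$ is used.

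By \eqref{vv}, no price earns more than $\sum_ix_i(\psi_i-c)^+$ in segment $x$ at unit cost $c\ge0$. Since $\psi$ is nonincreasing, the total over segments is
\begin{equation}\label{conj}
\sum_if_i(\psi_i-c)^+=\max_{0\le j\le K}\{B_j-cy_j\}\le\max_y\{B(y)-cy\}.
\end{equation}
Now charge in each segment the lowest value among its types $j\le\ell$, or $\bar v+1$ if it has none. All prices are at least $P(q)$ and output is $q$. By \eqref{vv}, revenue is $B_\ell$.

\Step{(iii) The limit.} Normalize the segments and let the mesh tend to zero. The joint laws of segment and price live on the compact set $\Delta([0,\bar v])\times[P(q),\bar v+1]$. A subsequence converges weakly, and the limit defines a segmentation $\tau$ of $F$ and a pricing rule.

The map $(x,p)\mapsto x([p,\bar v])$ is upper semicontinuous. The limit rule therefore has output at least $q$ and revenue at least $B(q)$. Its prices are at least $P(q)$, and $D(P(q))=q$. Hence it serves exactly the top $q$ consumers.

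The highest profit in segment $x$ at unit cost $c\ge0$ is $\sup_{p\ge c}(p-c)\,x((p,\bar v])$, which is lower semicontinuous in $x$. So \eqref{conj} gives $\pi_\tau(c)\le\max_y\{B(y)-cy\}$. Any rule with output $y$ thus has revenue at most $\inf_{c\ge0}\{cy+\pi_\tau(c)\}\le B(y)$, because $B$ is concave, nondecreasing and continuous.
\end{pf}

\begin{lemma}
Let $\mu$ and $\eta$ be finite measures of consumers with bounded positive values, such that
\[
u\,\eta([u,\infty))\le\int(p-u)^+\,d\mu(p)\qquad\text{for all }u>0.
\]
Then $\mu+\eta$ has a segmentation and a $0$-optimal rule under which the consumers in $\mu$ buy at a price equal to their value and those in $\eta$ do not buy.
\end{lemma}

\begin{pf}{Lemma 3}
The claim is trivial if $\mu=0$. Otherwise, form one segment for each value $p$ in $\mu$. Give each of its consumers a measure of slots with density $p/w^2$ at levels $w\in(0,p)$. She then has $(p-u)^+/u$ slots above level $u$.

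The total mass of slots above $u$ is continuous in $u$, tends to infinity as $u\to0$, and is at least $\eta([u,\infty))$. Match the consumers in $\eta$ to slots in decreasing order, and put each in the segment of her slot. Her value is at most the level of her slot, so it is below $p$. Per consumer from $\mu$, a price $u<p$ earns at most $u\,[1+(p-u)/u]=p$. Hence the price $p$ is optimal.
\end{pf}

\begin{pf}{Proposition 1}
An optimal rule exists without data, because the pairs of output and revenue form a compact set. Lemma 1 then gives the formula for $\Phi_0$.

Let $\mathcal K(c)$ be the set of triples $(q,\pi,s)$ generated by $c$-optimal rules under all segmentations, where $\pi$ is revenue minus $cq$. By Lemma 1, it suffices to show that the three conditions describe $\mathcal K(c)$ for each $c\in[0,\bar v)$. This set is convex, since segmentations can be mixed.

From now on, values and prices are measured net of $c$. Consumers with nonpositive net value almost surely do not buy, and in the constructions they form a separate segment. Write $\Pi=\Pi(c)$, $S(q)=W(q)-cq$ and $R^+(u)=\max_{t\ge u}R(t)$.

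\Part{Part 1:} Preliminaries.

\Step{(i) The measures $\mu_n$.} The function $h$ is positive, strictly decreasing and left-continuous, with $R(h(n))=R^+(h(n))=n$. For $\nu>0$, we have $h(\nu)\ge u$ if and only if $\nu\le R^+(u)$. Let $\mu_n$ place the mass $d\nu/h(\nu)$ at the value $h(\nu)$, for $\nu\in(0,n]$. It has mass $m(n)$ and total value $n$. With $N(u)=\min\{n,R^+(u)\}$,
\[
M_n(u)\equiv\mu_n([u,\infty))=m(N(u)),\qquad
J_n(u)\equiv\int(p-u)^+d\mu_n(p)=N(u)-u\,m(N(u)).
\]
The function $d-M_n$ is nonincreasing. To see this, let $u<u'$ with $N(u)>N(u')$, and let $t=h(N(u))$. Then $t\in[u,u')$ and $N(u')\ge R(u')$, so
\[
M_n(u)-M_n(u')\le\frac{N(u)-N(u')}{t}\le\frac{R(t)-R(u')}{t}\le d(u)-d(u').
\]

\Step{(ii) Necessary conditions.} Take a $c$-optimal rule with outcome $(q,\pi,s)$. Let $A(t)$ be the mass of buyers with value at least $t$, and let $G(t)=\int_t^\infty A$. Let $J(t)$ be the integral of $(p-t)^+$ over all sales, where $p$ is the price paid. The function $J$ is convex, and $G(0)=\pi+s\le S(q)$. For all $t>0$,
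\begin{equation}\label{nec}
A(t)\ge d(t)-e,\qquad t\,[d(t)-A(t)]\le J(t)\le G(t),\qquad J(t)+tA(t)\le\pi.
\end{equation}
The first inequality holds because only the mass $e$ of consumers with positive value does not buy. Cutting all prices above $t$ to $t$ loses $J(t)$ and gains $t[d(t)-A(t)]$, which gives the second. The third holds because buyers pay at most their values. Raising all prices below $t$ to $t$ earns $J(t)+tA(t)$, which gives the fourth. The second and fourth together imply $\pi\ge\Pi$.

Let $V(t)=tA(t)+G(t)$, the total value of buyers with value at least $t$. It is nonincreasing and at least $R(t)$ by \eqref{nec}, so $V\ge R^+$. The corresponding function for $\mu_\Pi$ is exactly $R^+$. By Fubini's theorem, $G(a)=a\int_a^\infty V(t)\,t^{-2}dt$, and the same identity holds for $\mu_\Pi$. Therefore
\begin{equation}\label{top}
G(a)\ge J_\Pi(a)\qquad\text{for all }a>0.
\end{equation}

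\Step{(iii) The function $L$.} Let $q>m(\Pi)$ and $\pi\ge\Pi$. The expression $d(h(n))-m(n)=(d-M_\Pi)(h(n))$ is zero at $n=0$, left-continuous, and nondecreasing by (i). So the first condition in \eqref{adm} holds exactly on an interval $[0,\bar n]$. The second holds at $n=0$ and defines a closed set. Hence the largest solution $n$ exists. Write $h=h(n)$, $m=m(n)$ and $z=e+m$. There are two cases.

\emph{Case A: $n<\bar n$.} The second condition binds. Its maximum equals $\pi-n>0$ and is attained at some $a>0$. Since $d(a)>z\ge d(h)$, we have $a<h$. Since $R(a)\le\pi$, we have $n\ge az$. It follows that
\begin{equation}\label{caseA}
d(t)-\frac nt\le d(t)-z\ \text{ for }t\le a,\qquad
d(t)-\frac nt\le\frac{\pi-n}{a}=d(a)-z\ \text{ for }t\ge a.
\end{equation}

\emph{Case B: $n=\bar n$.} I claim that some $a\in(0,h]$ has $d(a)=z$ and $R^+(a)=n$. If $n=\Pi$, this follows from $d(0)>z\ge d(h)$. If $n<\Pi$, let $h^-=\lim_{\nu\downarrow n}h(\nu)$. Then $d(h^-)\ge z\ge d(h)$ by the definition of $\bar n$, and $R^+=n$ on $[h^-,h]$, so the claim follows by continuity. Now $n/t\ge R(a)/a=z$ for $t\le a$, and $d(t)\le n/t$ for $t\ge a$. Hence $L=(d-z)^+$.

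In both cases, $L$ has the following properties.
\begin{itemize}
\item It is nonnegative and nonincreasing, vanishes on $[h,\infty)$, and has $L(0+)=d(0)-z=q-m$. In Case A, the last equality uses \eqref{caseA}.
\item It satisfies $uL(u)\le\pi-n$. This follows from \eqref{adm} and from $u[d(t)-n/t]=(u/t)[R(t)-n]\le\pi-n$ for $t\ge u$.
\item The function $d-L$ is nonincreasing. Indeed, for $u\le t\le u'$ we have $d(t)-n/t\le[d(u')-n/u']+[d(u)-d(u')]$, so $L(u)\le L(u')+d(u)-d(u')$.
\end{itemize}

\Part{Part 2:} The conditions are necessary.

By Part 1(ii), it remains to show that $G(0)\ge n+\int_0^\infty L$ when $q>m(\Pi)$. In Case B, \eqref{nec} and \eqref{top} give
\[
G(0)\ge\int_0^a(d-e)+J_\Pi(a)=\int_0^a(d-e)+n-am=n+\int_0^\infty L.
\]

In Case A, \eqref{nec} gives $J(a)\le\pi-a[d(a)-e]=n-am$. Let $\delta=[J(h)-(n-hm)]^+$. By the convexity of $J$, for $t\in[a,h]$,
\[
J(t)\le n-tm+\delta\,\frac{t-a}{h-a}\le n-tm+\delta\,\frac th.
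\]
Hence \eqref{nec} implies $A(t)\ge m+d(t)-n/t-\delta/h$ on $[a,h]$. The same bound holds for $t<a$, by $A\ge d-e$ and \eqref{caseA}.

The function $A$ is nonincreasing, and $d(t)-n/t$ is zero at $h$ and nonpositive beyond it. Using $A\ge d-e$ once more, we obtain $A\ge m+L-\delta/h$ on $(0,h]$. By \eqref{nec} and \eqref{top},
\[
G(h)\ge\max\{J(h),\,J_\Pi(h)\}=n-hm+\delta.
\]
Adding the two bounds yields
\[
G(0)\ge\Bigl(hm+\int_0^\infty L-\delta\Bigr)+(n-hm+\delta)=n+\int_0^\infty L.
\]

\Part{Part 3:} The conditions are sufficient.

Let $0<q\le d(0)$ and $\Pi\le\pi\le S(q)$. By convexity, it suffices to attain both bounds on $s$.

\Step{(i) The upper bound.} Apply Lemma 2 to the consumers with positive net value, with the constant function $B=\pi$. This gives $(q,\pi,S(q)-\pi)\in\mathcal K(c)$. In particular, $(q,S(q),0)\in\mathcal K(c)$.

\Step{(ii) The lower bound for $q\le m(\Pi)$.} By Part 1(i), $d-M_\Pi$ is the tail of a measure $\eta$. Since $R\le R^+$, Lemma 3 applies to $\mu_\Pi$ and $\eta$, and gives $(m(\Pi),\Pi,0)\in\mathcal K(c)$. By (i), $(q',\Pi,0)\in\mathcal K(c)$ for the $q'\le q$ with $S(q')=\Pi$. The point $(q,\pi,0)$ is a convex combination of these two points and $(q,S(q),0)$.

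\Step{(iii) The lower bound for $q>m(\Pi)$.} Let $E=d-M_n-L$. It equals $d-m-L$ on $(0,h]$ and $d-M_n$ on $[h,\infty)$. So it is nonincreasing and vanishes at infinity. The nonincreasing functions $M_n$, $L$ and $E$ sum to the continuous function $d$. They are therefore the tails of three atomless groups that partition the market.

We have $uE(u)\le J_n(u)$. For $u\le h$ this follows from $L(u)\ge d(u)-n/u$, and for $u\ge h$ from $R\le R^+$. Apply Lemma 3 to the first and third groups. This yields output $m$, margin $n$ and no consumer surplus.

The second group has mass $q-m$ and total value $\int L$. No uniform price earns more than $\beta=\min\{\pi-n,\int L\}$ from it. By Lemma 2 with $B=\beta$, it can be served in full at the total margin $\beta$. Hence
\[
\Bigl(q,\ n+\beta,\ \int_0^\infty L-\beta\Bigr)\in\mathcal K(c).
\]
If $\beta=\pi-n$, this is $(q,\pi,\underline s_c(q,\pi))$. Otherwise it has zero consumer surplus and a margin below $\pi$, and mixing it with $(q,S(q),0)$ gives $(q,\pi,0)$.
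\end{pf}

\begin{pf}{Proposition 2}
Attainable outputs satisfy $0<q\le D(c)$ with $c\in\partial C(q)$. Hence $q\le q^*<1$ and $c=C'(q)$. Every monopoly output at a unit cost $c\in[0,\bar v)$ is strictly below $D(c)$, so $q_0<q^*$.

\Part{Part 1:} Outcomes with profit $\Phi_0$.

By Proposition 1, such an outcome has $\pi=\Pi(c)$, and $c$ minimizes $\Pi+C^*$. By Lemma 1(a), applied to an optimal rule without data, $c=C'(q_0)$. Strict convexity gives $q=q_0$, so the outcome is inefficient.

The rule without data is $c$-optimal, so it uses only margins that maximize $R$. These are at most $h(\Pi)$, and thus $q_0\ge\Pi/h(\Pi)>m(\Pi)$. Suppose that $s=0$. Then the function $V$ from the previous proof has $V(0)=\Pi$, and Fubini's theorem gives
\[
q=\int_0^\infty\frac{V(0)-V(t)}{t^2}\,dt\le\int_0^\infty\frac{\Pi-R^+(t)}{t^2}\,dt=m(\Pi).
\]
This contradicts $q=q_0$.

\Part{Part 2:} The consumer optimum.

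By Proposition 1, consumer surplus at output $q\le q^*$ is at most $H(q)$. The bound is attained whenever $H(q)\ge0$, which holds at $q_0$. We can write
\[
H(q)=W(q)-C(q)-[\Pi+C^*](C'(q)).
\]
Here $W-C$ is strictly increasing on $[0,q^*]$, and the last term is smallest at $q_0$. So $H(q)<H(q_0)$ for $q<q_0$.

By the envelope theorem, the left and right derivatives of $-\Pi$ are the largest and smallest monopoly outputs. Let $\hat q<q^*$ be the largest monopoly output at $C'(q^*)$. The left derivative of $H$ at $q^*$ is $-C''(q^*)(q^*-\hat q)<0$, so $q^*$ is not a maximizer.

If the monopoly price at $C'(q_0)$ is unique, the seller without data charges it to everyone, and consumer surplus is $H(q_0)$. The right derivative of $H$ at $q_0$ is then $P(q_0)-C'(q_0)>0$. By Part 1, outcomes with profit $\Phi_0$ give consumers at most $H(q_0)$.
\end{pf}

\begin{pf}{Corollary 1}
Here $q_0=1/(2+\gamma)$, $q^*=1/(1+\gamma)$ and
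\[
H(q)=q-\tfrac12q^2-\gamma q^2-\tfrac14(1-\gamma q)^2.
\]
The first-order condition gives the stated output. Since $H'(q_0)=1/(2+\gamma)$ and $H''=-(2+4\gamma+\gamma^2)/2$, the gain is $1/[(2+\gamma)^2(2+4\gamma+\gamma^2)]$. The deadweight loss is $1/[2(2+\gamma)^2(1+\gamma)]$. Finally, $H(q^*)=1/[4(1+\gamma)^2]$ is below $H(q_0)=1/[2(2+\gamma)^2]$ if and only if $\gamma>\sqrt2$.
\end{pf}

\begin{pf}{Proposition 3}
The seller can ignore the data, purchases are voluntary, and surplus at output $y$ is at most $W(y)-C(y)$. So the conditions are necessary.

Conversely, suppose they hold. If $\Phi+s=0$, then $\Phi_0=0$ and selling nothing is optimal without data. Otherwise, $W-C$ is continuous on $(0,1]$ with a nonpositive limit at zero. Let $q$ be the smallest output with $W(q)-C(q)=\Phi+s$. Let $B=\Phi+C$ on $(0,1]$, extended continuously to zero.

Then $B(y)\ge yP(y)$ because $\Phi\ge\Phi_0$, and $W-B\le s=W(q)-B(q)$ on $[0,q]$. Under the segmentation from Lemma 2, no rule earns more than $\Phi$. One rule earns exactly $\Phi$ and leaves consumers $W(q)-B(q)=s$.
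\end{pf}

\begin{pf}{Proposition 4}
Write $B=B_{q,\rho}$. It exists as a pointwise infimum, and $0\le B\le W$, so it is continuous. If the condition holds, then $y=q$ gives $B(q)=\rho$, and Lemma 2 applies. The resulting rule is optimal and leaves consumers $W(q)-\rho$. No rule with this output and revenue leaves them more.

Conversely, take a segmentation and an optimal rule with output $q$ and revenue $\rho$. Let $\Lambda(y)$ be the supremum of revenue over rules with output at most $y$. It is nonnegative, nondecreasing, concave and at least $yP(y)$.

Rank the sales of the given rule by price. The price at rank $\zeta$ is at most $P(\zeta)$, since a mass $\zeta$ of consumers is willing to pay it. Dropping the $q-y$ cheapest sales thus shows that $\Lambda(y)\ge\rho-W(q)+W(y)$ for $y\le q$. Hence $\Lambda\ge B$. Optimality and the monotonicity of $C$ give $\Lambda(y)-C(y)\le\rho-C(q)$ for all $y$, which proves the condition.
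\end{pf}

\section*{References}
\begin{description}
\item Alijani, R., Banerjee, S., Munagala, K., and Wang, K. (2022). The limits of an information intermediary in auction design. \textit{ACM Conference on Economics and Computation}. arXiv:2009.11841.
\item Bergemann, D., Brooks, B., and Morris, S. (2015). The limits of price discrimination. \textit{American Economic Review}, 105(3), 921--957.
\item Bergemann, D., Heumann, T., and Wang, M. C. (2024). Screening and segmenting: A consumer surplus perspective. arXiv:2401.12366.
\item Bulow, J., and Roberts, J. (1989). The simple economics of optimal auctions. \textit{Journal of Political Economy}, 97(5), 1060--1090.
\item Deng, Y., Li, Y., Tang, W., and Zhang, H. (2026). The limits of price discrimination with a Bayesian seller. arXiv:2607.12615.
\item Groh, C.-C. (2026). Data and inequality. arXiv preprint.
\item Haghpanah, N., and Siegel, R. (2022). The limits of multiproduct price discrimination. \textit{American Economic Review: Insights}, 4(4).
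\item Ichihashi, S., and Smolin, A. (2025). Data provision to an informed seller. \textit{Games and Economic Behavior}.
\item Pigou, A. C. (1920). \textit{The Economics of Welfare}. Macmillan.
\item Robinson, J. (1933). \textit{The Economics of Imperfect Competition}. Macmillan.
\item Rockafellar, R. T. (1970). \textit{Convex Analysis}. Princeton University Press.
\item Wilson, C. A. (1988). On the optimal pricing policy of a monopolist. \textit{Journal of Political Economy}, 96(1), 164--176.
\end{description}

\end{document}
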